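\documentclass{article}

\usepackage{amsmath,amssymb}

\title{\textbf{Conscious Pulse Drift: \mbox{When physiology can imitate it}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\newcommand{\statement}[2]{\par\vspace{0.4cm}\noindent\textbf{#1}\ \emph{#2}\par\vspace{0.4cm}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\Box$\par\vspace{0.3cm}}

\begin{document}

\maketitle

\begin{abstract}

Mould's rule (5) makes a conscious pulse drift toward states of lesser pain. His argument for the parallel
principle requires that this drift is not equivalent to a physiological mechanism. We determine when that is so.
Under a natural rate law, a linear mechanism can reproduce the drift of a randomly centered pulse in exactly two
cases: a Gaussian pulse with a linear pain scale, and a log-gamma pulse with an exponential pain scale. This
classification covers all continuous pulse shapes and all continuous, strictly monotone pain scales. We also give
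complete criteria for a single pulse and for a second class of rate laws. Finally, we derive an inequality that
holds for every mechanism having no record of the pulse's origin. Rule (5) violates it by an amount that approaches
the largest possible as the number of receptors grows.

\end{abstract}

\section*{Introduction}

In two papers, Mould describes a conscious state as a \emph{pulse} of neighboring brain states
\cite{M1},\cite{M2}. The states are labeled by the number $u$ of occupied opiate receptors, and decoherence keeps
them from interfering locally. A stochastic choice at time $t_{sc}$ selects a value $u_{sc}$, around which the pulse
forms. Rule (5) of ref.\ 2 then transfers square modulus from the more painful states of the pulse to the less
painful ones. Mould concludes that the pulse drifts toward larger $u$, and that the cause of this drift lies outside
of physiology. His \emph{parallel principle}, by which experience and physiology evolve together, rests on the
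second conclusion.

That conclusion is not proved in ref.\ 2, which gives no equation of motion for the pulse. The drift is again
treated qualitatively in a later review \cite{M3}. Kent \cite{Kent}, and Chalmers and McQueen \cite{CM}, have since
discussed the possibility that experience biases quantum probabilities. Any proposal of this kind faces the same
difficulty: an ordinary reflex can also move an organism away from pain.

The standard way to separate a nonlinear law from ordinary quantum dynamics is Gisin's argument \cite{G90},
which assumes that arbitrary states can be prepared. That assumption fails here, because rule (5) acts only on
pulses. A nonlinear law may agree with a linear one on every pulse that the brain ever forms.

In the present paper we find the pulses on which this happens. Theorem~1 treats a single pulse. Theorem~2, the main
result, treats collections of pulses and shows that Mould's conclusion holds apart from two exceptional families.
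Theorem~3 treats other rate laws, and Theorem~4 restores the Hamiltonian. Theorem~5 gives a test that tolerates
errors. All of these are statements about what rule (5) implies. They are not evidence that the rule is true.

The closest mathematical work is on the comparison of statistical experiments \cite{Tor}, and on its analogue for
pure quantum states \cite{CJW}. Bayarri and DeGroot compare particular families of distributions with reweighted
versions of themselves \cite{BD}. Our Lemma~1 is a form of the convolution criterion for exponential families due to
Ehm and M\"uller \cite{EM}. It is also known that reweighting preserves the normal and gamma families \cite{Kar},
and that the normal and log-gamma laws generate the only translation families that are one-parameter exponential
families \cite{Fer}. We do not assume that the shape is preserved, or that the translates form an exponential
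family. We show that the existence of a linear mechanism forces both.

\section*{A Rate Law for Rule (5)}

Let $p(u)$ be the normalized square modulus of a pulse. Rule (5) speaks of two states at a time, and gives the
direction of the current between them but not its size. We begin by adding the following assumption.

\statement{Rule (5a)}{The ratio of the square moduli of two states in a pulse changes at a logarithmic rate that
depends only on their two degrees of pain. The pulse remains normalized.}

Call this rate $g(u,u')$. Since ratios multiply, $g(u,u'')=g(u,u')+g(u',u'')$, so that $g(u,u')=w(u')-w(u)$ for some
function $w$. By rule (5), $w$ increases strictly with pain, and we adopt it as the \emph{pain scale}. A pulse of
age $s$ is then
\begin{equation}\label{tilt}
p_s(u)=\frac{e^{-sw(u)}p(u)}{L(s)},\qquad L(s)=\int\! du\, e^{-sw(u)}p(u).
\end{equation}
We assume that $L(s)$ is finite for all $s\ge0$, as it is whenever pain is bounded below. We also use
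eq.\ \ref{tilt} for negative $s$ when $L(s)$ is finite. In differential form,
\begin{equation}\label{rep}
\partial_s p_s=(\langle w\rangle_s-w)\,p_s .
\end{equation}
This is the familiar selection equation \cite{Kar}. When the moments exist it gives the drift velocity
$-\mathrm{Cov}(u,w)$, which is positive if $w$ decreases with $u$. That is the drift described in ref.\ 2.

Now consider a physiological mechanism. It may involve any Hamiltonian, environment, measurement or feedback, and it
may respond to $u$ in any way. We require for now that it starts with no record of $u_{sc}$ or $t_{sc}$, so that its
initial state does not depend on the center or age of the pulse. Some such restriction is needed, since an unlimited
mechanism that knew both could simply prepare eq.\ \ref{tilt}. By linearity, its effect on an incoherent pulse
during a time $t$ is a Markov kernel $K_t(u,du')$, the probability of passing from $u$ to $du'$.

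\statement{Definition}{A collection of initial pulses is \emph{imitable} if there is a $\tau>0$ with the following
property. For each $0<t<\tau$, one Markov kernel $K_t$ sends $p_s$ to $p_{s+t}$ for every $p$ in the collection and
every $0\le s\le\tau$.}

The window $\tau$ may be arbitrarily short, and kernels for different $t$ need not be related. Coherent pulses are
treated in the Appendix.

\section*{Imitation of a Single Pulse}

We first take a collection with one member. This amounts to giving the mechanism a record of $u_{sc}$. In this
section $p$ may be any probability law on a standard Borel space of brain states, discrete or continuous, and $w$
may be any measurable function with $L$ finite as above.

\statement{Lemma 1}{Suppose that $K$ sends $p_s$ to $p_{s+t}$ for $0\le s\le\tau$. Draw $X$ from $p$ and $Y$ from
$K(X,\cdot)$. Then the relief $D=w(X)-w(Y)$ is independent of $Y$, and
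\begin{equation}\label{relief}
\E\, e^{-sD}=c(s):=\frac{L(s)L(t)}{L(s+t)}\qquad(s\ge0).
\end{equation}
Conversely, if some random variable $D$ satisfies eq.\ \ref{relief}, then there is a kernel that sends $p_s$ to
$p_{s+t}$ for every real $s$ with $L(s)<\infty$.}

\pf The law of $Y$ is $p_t$. For bounded $\phi\ge0$ and $0\le s\le\tau$,
$$\E[e^{-sw(X)}\phi(Y)]=L(s)\int\!\phi\,p_{s+t}=c(s)\,\E[e^{-sw(Y)}\phi(Y)].$$
So, almost surely, $\E[e^{-sD}\,|\,Y]=c(s)$ for all rational $s$ in $[0,\tau]$. These values of a Laplace transform
determine the law. Hence the conditional law of $D$ does not depend on $Y$. Equation \ref{relief} for all $s\ge0$
follows from $w(X)=w(Y)+D$ and independence.

For the converse, draw $Y$ from $p_t$ independently of $D$. By eq.\ \ref{relief}, $w(Y)+D$ has the law that $w$ has
under $p$. Let $K(u,\cdot)$ be the conditional law of $Y$ given $w(Y)+D=w(u)$. Then for $\phi\ge0$,
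$$\int\! e^{-sw}(K\phi)\,p=\E[e^{-sD}]\;\E[e^{-sw(Y)}\phi(Y)].$$
Dividing by the same identity for $\phi=1$ gives $\int(K\phi)p_s=\int\phi\,p_{s+t}$. \done

\statement{Theorem 1}{A single pulse is imitable if and only if its distribution of pain is infinitely divisible
with no negative jumps. That is, $\kappa=\log L$ must have the form
\begin{equation}\label{LK}
\kappa(s)=-bs+\tfrac12\sigma^2s^2+\int_0^\infty\!\big(e^{-sr}-1+sr1_{r<1}\big)\,\Pi(dr)\qquad(s\ge0),
\end{equation}
where $\Pi$ is a positive measure on $(0,\infty)$ with $\int\min(1,r^2)\,\Pi(dr)<\infty$.}

\pf Suppose the pulse is imitable. By Lemma~1, $L(z)/L(z+t)$ is the Laplace transform of a positive measure.
Therefore
$$\sum_{ij}x_ix_j\exp[\kappa(z_i+z_j)-\kappa(z_i+z_j+t)]\ge0$$
for all real $x_i$ and all $z_i>0$. If $\sum x_i=0$, we may subtract 1 from each exponential, divide by $t$, and let
$t\to0$. This gives $-\sum x_ix_j\kappa'(z_i+z_j)\ge0$. Apply this to the points $z_i+h$ and $z_i$ with weights
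$x_i/h$ and $-x_i/h$, and let $h\to0$. The result is
$$-\sum_{ij}x_ix_j\kappa'''(z_i+z_j)\ge0$$
for arbitrary $x_i$. By the Bernstein--Widder theorem \cite{Wid}, a continuous function on $(0,\infty)$ with this
positivity property is the two-sided Laplace transform of a positive measure. So $-\kappa'''(z)=\int e^{-zr}R(dr)$
with $R\ge0$.

Since $\kappa''\ge0$, the integral of $-\kappa'''$ from $z$ to infinity is finite. Hence $R$ is carried by $r>0$, and
$$\kappa''(z)=\sigma^2+\int_0^\infty\! r^2e^{-zr}\,\Pi(dr),\qquad \Pi(dr)=r^{-3}R(dr),$$
where $\sigma^2=\kappa''(\infty)\ge0$. Convexity and $\kappa(0)=0$ give
$\int_0^1z\kappa''(z)dz\le\kappa'(1)-\kappa(1)<\infty$. Since $\int_0^1zr^2e^{-zr}dz$ is comparable to $\min(1,r^2)$,
the measure $\Pi$ has the stated integrability. The two sides of eq.\ \ref{LK} now have the same second derivative
and both tend to zero with $s$, so they agree for a suitable $b$.

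Conversely, eq.\ \ref{LK} gives
$$\log c(s)=-\sigma^2ts-\int_0^\infty\!(1-e^{-sr})(1-e^{-tr})\,\Pi(dr).$$
So eq.\ \ref{relief} is satisfied when $D$ is $\sigma^2t$ plus the sum of the points of a Poisson process with
intensity $(1-e^{-tr})\Pi(dr)$. The sum converges because this intensity integrates $\min(1,r)$. Lemma~1 supplies
the kernel. \done

A nonconstant infinitely divisible variable is unbounded \cite{Sato}. So if pain is bounded and varies within the
pulse, the pulse is not imitable, even with a record of its center.

\section*{The Two Exceptional Families}

We now withdraw that record, so that one mechanism must serve for all the pulses that the stochastic choice can
produce. As in ref.\ 1, $u$ is treated as a real variable. Throughout this section, $w$ is continuous and strictly
decreasing on the real line, and pulses are continuous densities.

\statement{Lemma 2}{If the pair $\{p,q\}$ is imitable, then on each connected component of $\{p>0\}$ we have
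$q=Ce^{-\theta w}p$, with constants $C\ge0$ and $\theta$.}

\pf Let $\nu_t$ and $\nu'_t$ be the laws of the relief $D$ for $p$ and for $q$.

\emph{Step 1: for each $\epsilon>0$, some $\nu_t$ gives positive mass to $0<|r|<\epsilon$.} By eq.\ \ref{relief},
$\E(e^{-D}-1)^2=c(2)-2c(1)+1$ tends to zero with $t$. So we may fix $t$ with $\nu_t(-\epsilon,\epsilon)>0$. Suppose
that all of this mass is an atom of size $\omega$ at zero.

Since $D=0$ implies $X=Y$, independence gives $p\ge\omega p_t$. Hence $w$ has a finite essential infimum under $p$,
which we set equal to zero by adding a constant. The essential infimum under $p_t$ is the same, so $w(X)=w(Y)+D$ and
independence force $D\ge0$. Therefore $c(s)=\omega+O(e^{-\epsilon s})$ as $s\to\infty$. In the same limit the pain
under $p_s$ concentrates at zero, so $L(s+t)/L(s)\to1$. It follows that $L(t)=\omega$ and
$$L(s)/L(s+t)=1+O(e^{-\epsilon s}).$$
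Multiplying over $s=0,t,2t,\dots$ shows that $L(nt)$ has a positive limit. But that limit is the probability that
$w=0$, which vanishes because $p$ is a density and $w$ is one-to-one. This is a contradiction.

\emph{Step 2: a functional equation.} Use $y=w(u)$ as a coordinate on the open interval $J=w(\mathbb{R})$. Let $\mu$
be the image of Lebesgue measure, and put $P=p\circ w^{-1}$ and $Q=q\circ w^{-1}$. The joint laws of the initial pain
$x$ and final pain $y$ for the two pulses are
$$P(x)\mu(dx)K_t(x,dy)\qquad\mbox{and}\qquad Q(x)\mu(dx)K_t(x,dy).$$
The first multiplied by $Q(x)$ equals the second multiplied by $P(x)$. By Lemma~1, each law is a product measure in
the variables $y$ and $r=x-y$. After canceling $e^{-ty}$, we obtain
$$\frac{Q(y+r)P(y)}{L_p(t)}\,\mu(dy)\nu_t(dr)=\frac{P(y+r)Q(y)}{L_q(t)}\,\mu(dy)\nu'_t(dr).$$
Take the part of $\nu'_t$ that is absolutely continuous with respect to $\nu_t$. For $\nu_t$-almost every $r$, there
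is then a number $k(r)\ge0$ such that
\begin{equation}\label{cauchy}
Q(y+r)P(y)=k(r)\,P(y+r)Q(y)
\end{equation}
for $\mu$-almost every $y$ with $y,y+r\in J$. Since $\mu$ has full support and $P,Q$ are continuous, this holds for
every such $y$. By Step~1, eq.\ \ref{cauchy} holds along a sequence of nonzero $r_n\to0$.

\emph{Step 3: its solution.} On a component of $\{P>0\}$, the continuous function $h=Q/P$ satisfies
$h(y+r_n)=k_nh(y)$. If $h\equiv0$, take $C=0$. Otherwise $h>0$ near some $y_0$. Then $k_n>0$ for large $n$, and steps
of $\pm r_n$ show that $h>0$ on the whole component. With $\theta_n=-r_n^{-1}\log k_n$,
$$\log h(y_0+jr_n)-\log h(y_0)=-\theta_n\,jr_n$$
for all integers $j$ that keep the argument in the component. Given $y\ne y_0$, choose $j_n$ with
$j_nr_n\to y-y_0$. Then $-\theta_n$ converges to the difference quotient of $\log h$ between $y_0$ and $y$. That
quotient is therefore independent of $y$, and $\log h$ is affine. \done

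\statement{Theorem 2}{(a) A collection of everywhere positive pulses is imitable if and only if one member $p$
satisfies eq.\ \ref{LK} and every other member equals $p_\theta$ for some real $\theta$.
\\[0.2cm]
(b) Let $f$ be any continuous density, possibly with zeros, and let the center $a$ range over any nonempty open
interval. The pulses $f(u-a)$ are imitable if and only if either
\begin{equation}\label{gauss}
w(u)=w_0-\gamma u,\qquad f(u)\propto\exp[-(u-u_0)^2/2\sigma^2]
\end{equation}
with $\gamma,\sigma>0$, or
\begin{equation}\label{gamma}
w(u)=w_0+Be^{-\beta u},\qquad f(u)\propto\exp[-\alpha\beta u-\lambda e^{-\beta u}]
\end{equation}
with $B,\beta,\alpha,\lambda>0$.}

\pf In (a), necessity follows from Theorem~1 and Lemma~2. For sufficiency, the kernel that Lemma~1 provides for $p$
works at every real age at which $L$ is finite.

For necessity in (b), we may suppose that the interval of centers contains zero. If a component of $\{f>0\}$ had a
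finite endpoint $u_1$, then Lemma~2 and continuity would give $f(u_1-a)=0$ for all small $a$ of either sign. This is
false for one of the signs. So $f>0$ everywhere, and $\ell=\log f$ satisfies
\begin{equation}\label{shift}
\ell(u-a)-\ell(u)=\zeta(a)-\theta(a)w(u).
\end{equation}
This is the equation studied by Ferguson \cite{Fer}; we solve it for completeness.

Evaluation at two values of $u$ shows that $\theta$ and $\zeta$ are continuous, with $\theta(0)=0$. The function
$\theta$ is not identically zero, since normalization would then give $\zeta=0$ and make $f$ periodic. Integrate
eq.\ \ref{shift} against a smooth compactly supported $\chi(a)$. A choice with $\int\chi=0$ and
$\int\chi\theta\ne0$ shows that $w$ is smooth. A choice with $\int\chi=1$ then shows that $\ell$ is smooth, and hence
so are $\theta$ and $\zeta$. Differentiating once and twice at $a=0$ gives
$$\ell'=\theta'(0)w-\zeta'(0),\qquad \ell''=\zeta''(0)-\theta''(0)w.$$
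Here $\theta'(0)\ne0$, because the logarithm of a density cannot be affine. Therefore $w'=-\beta w+\mbox{const}$ for
some real $\beta$.

If $\beta=0$, then $w$ is affine and $\ell$ is quadratic, which is eq.\ \ref{gauss}. If $\beta\ne0$, integration gives
the forms in eq.\ \ref{gamma}. The variable $y=e^{-\beta u}$ then has density proportional to
$y^{\alpha-1}e^{-\lambda y}$, so normalization requires $\alpha,\lambda>0$. Finiteness of $L(s)$ for all $s\ge0$
requires $B>0$, and since $w$ decreases, $\beta>0$.

Conversely, the pain is normally distributed in the first case and has a shifted gamma distribution in the second.
Both satisfy eq.\ \ref{LK}. Translation by $a$ turns $f$ into $f_\theta$, with $\theta=a/(\gamma\sigma^2)$ in the
first case and $\theta=\lambda(e^{\beta a}-1)/B$ in the second. So part (a) applies. \done

Both exceptions have simple physiological realizations. For eq.\ \ref{gauss}, the mechanism increases $u$ at the
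steady rate $\gamma\sigma^2$. For eq.\ \ref{gamma}, let endorphins be released in bursts at the rate $w(u)-w_0$, and
let each burst raise $u$ by an exponentially distributed amount with mean $1/(\alpha\beta)$. Each burst lowers the
rate, so the process does not explode. The density $n$ of $y=e^{-\beta u}$ obeys the linear master equation
$$\partial_tn(y)=-By\,n(y)+B\alpha\,y^{\alpha-1}\!\int_y^\infty\!dx\,x^{1-\alpha}n(x).$$
When $n\propto y^{\alpha-1}e^{-\lambda y}$, the right side is $B(\alpha/\lambda-y)\,n(y)$. Since
$\langle y\rangle=\alpha/\lambda$, this is eq.\ \ref{rep}, whatever the value of $\lambda$.

In these two cases, an organism with a plain reflex has at every moment the same distribution of $u$ as an organism
governed by rule (5a). For every other shape and pain scale, the inequivalence that the parallel principle needs is
a consequence of the rule.

\section*{Other Readings of Rule (5)}

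Rule (5a) is not the only way to supply a rate. One may instead let a current pass between each pair of states, in
proportion to both square moduli and to a function of their separation. The pulse then obeys
\begin{equation}\label{pair}
\partial_tf_t(u)=f_t(u)\int\!du'A(u-u')f_t(u').
\end{equation}
We allow any $A$ that is odd, nondecreasing, positive for $z>0$, and of at most linear growth. The choice
$A(z)=\gamma z$ is rule (5a) with linear pain. The choice $A(z)=\gamma\,\mathrm{sign}\,z$ uses only the order of the
two pains, and needs no pain scale.

By a \emph{history} we mean a jointly measurable family of densities $f_t$, $t\ge0$, that satisfies the time integral
of eq.\ \ref{pair}. We require that second moments are bounded on bounded time intervals, and that each $f_t$ has a
moment generating function near zero. Translates of a history are histories. Below, $*$ denotes convolution.

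\statement{Theorem 3}{For any history, the following are equivalent.
\\[0.1cm]
(i) For each $t>0$, one kernel sends $f_s(u-a)$ to $f_{s+t}(u-a)$ for all real $a$ and all $s\ge0$.
\\[0.1cm]
(ii) $f_s*f_t=f_0*f_{s+t}$ for all $s,t\ge0$.
\\[0.1cm]
(iii) The pulse moves rigidly: $f_t(u)=f_0(u-vt)$ for some $v>0$.
\\[0.1cm]
For each speed $v$ there is at most one such shape, up to translation.}

\pf The density $f_0*f_s$ is a mixture of pulses of age 0 with centers drawn from $f_s$. It is also a mixture of
pulses of age $s$ with centers drawn from $f_0$. Applying the kernel to both descriptions shows that (i) implies
(ii). This is Gisin's comparison of ensembles, carried out with pulses alone. Also, (iii) implies (i), with
translation by $vt$ as the kernel.

Assume (ii), and let $k_j(t)$ be the $j$th cumulant of $f_t$. Then $k_j(t)-k_j(0)$ is additive and measurable in $t$,
so it equals $b_jt$. Let $Z_t$ be the difference of two independent draws from $f_t$. The first moment of
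eq.\ \ref{pair} is
\begin{equation}\label{speed}
b_1t=\tfrac12\int_0^t\!ds\;\E[Z_sA(Z_s)],
\end{equation}
so $b_1>0$. Since variances are nonnegative, $b_2\ge0$. Suppose $b_2>0$. We have $\E Z_t^2=2k_2$ and
$\E Z_t^4=2k_4+12k_2^2=O(t^2)$, so H\"older's inequality gives
$$\E|Z_t|\ge(\E Z_t^2)^{3/2}(\E Z_t^4)^{-1/2}\to\infty.$$
Since $zA(z)\ge A(1)(|z|-1)$, this contradicts eq.\ \ref{speed}. So $b_2=0$.

Suppose next that $j\ge3$ is the first index beyond 1 with $b_j\ne0$. The central moments $M_i$ are then constant for
$i<j$, while $M_j=b_jt+\mbox{const}$. Both $M_{j+1}$ and $M_{j+2}$ are $O(t)$, because no term in their expansions
contains two cumulants of order $j$ or more. But the Schwarz inequality gives $M_j^2\le M_{j-1}M_{j+1}$ for odd $j$,
and $M_j^2\le M_{j-2}M_{j+2}$ for even $j$. Each fails for large $t$. So all central moments are constant. They
determine the centered law, and (iii) follows with $v=b_1$.

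For uniqueness we use a one-dimensional form of McCann's displacement argument \cite{McC}. A rigid shape satisfies
$-vf'=f\,(A*f)$ as a distribution, so it is positive and continuous. Integrating and using the oddness of $A$,
$$vf(x)=\iint_{u'<x<u}\!du\,du'\,A(u-u')f(u)f(u').$$
Multiply by $\phi'(x)$, where $\phi$ is increasing and continuously differentiable, and integrate. For independent
draws $X,X'$ from $f$, this gives
$$2v\,\E\phi'(X)=\E[(\phi(X)-\phi(X'))A(X-X')].$$
Let $T$ be the increasing map that carries $f$ to another rigid shape $\tilde f$ of speed $v$. Put $Z=X-X'$ and
$\tilde Z=T(X)-T(X')$. Use the last identity for $f$ with $\phi=T$, for $\tilde f$ with $\phi=T^{-1}$, and for both
with $\phi(x)=x$. All terms are finite because second moments are. Combining them,
$$2v\,\E\big[T'(X)+1/T'(X)-2\big]=-\E\big[(\tilde Z-Z)(A(\tilde Z)-A(Z))\big]\le0.$$
The bracket on the left is nonnegative and vanishes only where $T'=1$. So $T$ is a translation. \done

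For $A(z)=\gamma z$, the rigid shape is the Gaussian of variance $v/\gamma$. For $A(z)=\gamma\,\mathrm{sign}\,z$, it is
the logistic density, proportional to $\mathrm{sech}^2(\gamma u/2v)$.

\section*{Hidden Records and the Approach to Equilibrium}

Mould expects the drift to be opposed, and finally stopped, by ordinary physiology. To include this, take a finite
number of brain states with density matrix $\rho$. Let $W$ be the operator with eigenvalues $w(u)$, and let
$\mathcal{L}$ be any Lindblad generator describing the Hamiltonian and the environment. Equation \ref{rep} becomes
\begin{equation}\label{full}
\dot\rho=\mathcal{L}\rho-\tfrac12(W\rho+\rho W)+\mathrm{Tr}(W\rho)\,\rho .
\end{equation}
Here we can also exclude mechanisms that do keep records of $u_{sc}$ and $t_{sc}$, provided that they run
autonomously at bounded rates.

\statement{Theorem 4}{Let $\rho(t)$ solve eq.\ \ref{full}, and suppose that the mean pain $\mathrm{Tr}\,W\rho(t)$ is
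not constant in time.
\\[0.1cm]
(a) For no $\tau>0$ are there linear maps $\Lambda_t$, $0<t<\tau$, with $\Lambda_t\rho(s)=\rho(s+t)$ for
$0\le s\le\tau$.
\\[0.1cm]
(b) On no time interval is $\rho(t)=\mathcal{R}e^{t\mathcal{M}}\xi$, where $\xi$ lies in a Banach space and
$\mathcal{M}$ and $\mathcal{R}$ are bounded linear maps.}

In (b), $\xi$ may be any correlated state of the pulse and a hidden physiology, and $\mathcal{R}$ may be the partial
trace.

\vspace{0.3cm}
\pf Put $\mathcal{G}\rho=\mathcal{L}\rho-\frac12(W\rho+\rho W)$ and $L(t)=\mathrm{Tr}\,e^{t\mathcal{G}}\rho(0)$. Then
$\rho(t)=e^{t\mathcal{G}}\rho(0)/L(t)$, and the mean pain is $-L'/L$.

If the maps in (a) exist, then $\rho(s)$ is an eigenvector of $e^{-t\mathcal{G}}\Lambda_t$ with eigenvalue
$L(s)/L(s+t)$. This is a continuous function of $s$ with values in a finite set, so it is constant. Its logarithmic
derivative at $s=0$ shows that the mean pain is the same at times 0 and $t$. That holds for all $t<\tau$, and so for
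all $t$ by analyticity, contrary to hypothesis.

If the representation in (b) holds on an interval, analytic continuation gives
$L(z)\mathcal{R}e^{z\mathcal{M}}\xi=e^{z\mathcal{G}}\rho(0)$ for all complex $z$. The right side never vanishes. So $L$
is an entire function of exponential type with no zeros. By Hadamard's factorization theorem it is an exponential,
and again the mean pain is constant. \done

The information lies in the approach to equilibrium. The equilibrium state $\rho_\infty$ is also reached by the
ordinary relaxation $\dot\rho=\rho_\infty\mathrm{Tr}\rho-\rho$. The PET and autoradiography experiments of
ref.\ \cite{M4} look for a displacement of the equilibrium, so their interpretation must rely on a biochemical
prediction of where that equilibrium would otherwise be.

\section*{A Test That Tolerates Errors}

The preceding theorems concern exact agreement. The next one bounds the error of an approximate imitation, and it
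assumes no rate law. Let $f_s$ be the observed distribution at age $s$, measured from the center $a$, and suppose
that it is the same for all centers. The variables $u$ and $a$ may be real or integer. Distance means total
variation distance, the largest difference between the probabilities of an event.

\statement{Theorem 5}{Suppose that one kernel sends $f_{s_i}(u-a)$ to within distance $\epsilon$ of
$f_{s_i+t}(u-a)$, for $i=1,\dots,m$ and all $a$. Let $h_i$ be the convolution $f_{s_1}*\dots*f_{s_m}$ with its $i$th
factor replaced by $f_{s_i+t}$. Then for any disjoint sets $E_1,\dots,E_m$,
\begin{equation}\label{test}
\frac1m\sum_{i=1}^mh_i(E_i)\le\frac1m+\epsilon .
\end{equation}}

\pf For each $i$, the law $f_{s_1}*\dots*f_{s_m}$ is a mixture of pulses of age $s_i$, with centers drawn from the
convolution of the other factors. Its image $h$ under the kernel is therefore within $\epsilon$ of every $h_i$. So
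$\sum h_i(E_i)\le\sum h(E_i)+m\epsilon\le1+m\epsilon$. \done

With the two ages 0 and $t$, only three snapshots are needed:
$$\epsilon\ \ge\ \tfrac12\,\mathrm{dist}(f_t*f_t,\ f_0*f_{2t}).$$

Rule (5) can violate eq.\ \ref{test} almost maximally. Let the pulse consist of $N$ independently occupied receptors
added to a baseline $a$, and let $w=-\gamma u$. By eq.\ \ref{tilt}, $f_s$ is binomial, with an occupation probability
$q(s)\in(0,1)$ whose odds grow as $e^{\gamma s}$. Fix $t>0$. The increment $q(s+t)-q(s)$ is analytic and nonconstant in
$s$. So any interval of ages contains $s_1,\dots,s_m$ whose increments differ pairwise by at least some $\eta>0$,
independent of $N$.

The means of the $h_i$ then differ by at least $N\eta$, and each $h_i$ is the law of a sum of $mN$ independent
Bernoulli variables. Hoeffding's inequality \cite{Hoe} bounds the probability that such a sum deviates from its mean
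by $x$ or more by $2\exp[-2x^2/(mN)]$. Take $E_i$ to be the open interval of radius $N\eta/2$ about the mean of
$h_i$. Equation \ref{test} gives
\begin{equation}
\epsilon\ \ge\ 1-\frac1m-2\exp\Big(\!-\frac{N\eta^2}{2m}\Big),
\end{equation}
where only the baselines $0\le a\le(m-1)N$ are used. Since $m$ is arbitrary, the worst-case error of the best
imitation, over all baselines and any interval of ages, tends to 1 as $N\to\infty$.

An observed violation would exclude every linear mechanism that has no record of the center or age of the pulse,
without any model of its biochemistry. An experiment would have to control such records, and to measure
distributions of $u$ rather than averages; we make no claim about its feasibility. Mould's explanation of his
negative 1999 result is unaffected, since eqs.\ \ref{tilt} and \ref{pair} act within a chosen pulse and leave the
probability of choosing it unchanged.

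\section*{Appendix}

We show that full coherence adds no exceptions to Theorem~2. Keep the hypotheses of that theorem, and let each pulse
have an amplitude $\psi$ with $|\psi|^2=p$. Let $W$ be multiplication by $w$, and put
$$\chi_s=e^{-sW/2}\psi,\qquad\psi_s=\chi_s/\sqrt{L(s)}.$$
A coherent imitation consists of quantum channels, one for each $0<t<\tau$, that send the pure state $\psi_s$ to
$\psi_{s+t}$ for every pulse and every $0\le s\le\tau$.

\statement{Proposition}{A coherently imitable collection is imitable, whatever the phases of its amplitudes.
Conversely, the imitable collections of Theorem~2 are coherently imitable when $\psi=\sqrt p$.}

\pf Let $V$ be a Stinespring isometry of the channel. Since the outputs are pure, $V\psi_s=\psi_{s+t}\otimes e_s$ for
some unit vectors $e_s$. For a bounded function $\phi(u)$, put $M_\phi=V^\dagger(\phi\otimes1)V$. With
$\bar s=(s+s')/2$,
$$\langle\chi_s,M_\phi\chi_{s'}\rangle=C(s,s')\int\!\phi\,e^{-(\bar s+t)w}p,$$
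where $C$ does not depend on $\phi$. Taking $\phi=1$ gives $C=L(\bar s)/L(\bar s+t)$. So the matrix element depends only
on $s+s'$.

The vector $\chi_z$ is analytic for $\mathrm{Re}\,z>0$. By continuation,
$\langle\chi_{s+iy},M_\phi\chi_{s+iy'}\rangle$ depends only on $y'-y$ for fixed $s>0$. Because $w$ is one-to-one, the
vectors $\chi_{s+iy}$ span a dense subspace of $L^2(\{p>0\})$, and the operators $e^{iyW}$ generate a maximal abelian
algebra there. The compression of $M_\phi$ to this space commutes with all of them. It is therefore multiplication
by a function $K\phi$.

The functions obtained from different pulses agree almost everywhere on overlaps, and countably many of the open
sets $\{p>0\}$ cover their union. The map $\phi\mapsto K\phi$ is linear, positive and unital, and it preserves bounded
monotone limits. So it is given by a Markov kernel. Setting $s=s'$ shows that this kernel sends $p_s$ to $p_{s+t}$.

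For the converse, every amplitude in the collection is $\psi_s$ for one fixed $\psi$ and some real $s$. Let $\nu$ be
the law of $D$ in Lemma~1. Equation \ref{relief} holds whenever $L(s)$ is finite, by independence. Put
$e_s(r)=e^{-sr/2}/\sqrt{c(s)}$ in $L^2(\nu)$. Then
$$\langle\psi_{s+t},\psi_{s'+t}\rangle\langle e_s,e_{s'}\rangle=\frac{L(\bar s)}{\sqrt{L(s)L(s')}}
=\langle\psi_s,\psi_{s'}\rangle .$$
Hence $\psi_s\mapsto\psi_{s+t}\otimes e_s$ extends to an isometry, and tracing out the second factor gives the channel.
This last step is Uhlmann's criterion, in the form given in ref.\ \cite{CJW}. \done

\end{document}
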